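\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{conjecture}{Commuting Powers Conjecture}

\begin{document}
\begin{frontmatter}

\title{An Arithmetic Obstruction for Commuting Shifts of Finite Type and a Disproof of the\\ Commuting Powers Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two homeomorphisms \emph{can commute} if they are topologically conjugate to commuting homeomorphisms of a single space. Boyle's Commuting Powers Conjecture asserts that all sufficiently large powers of any two mixing shifts of finite type can commute. We disprove it: no positive power of the shift of finite type with matrix $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$ can commute with a full shift. Equivalently, none of these powers is conjugate to a reversible cellular automaton. Moreover, we show that the conjecture becomes true if both powers are multiplied by a suitable full shift.
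\end{abstract}

\end{frontmatter}

\section{Introduction}\label{introduction}

Shifts of finite type (SFTs) are the systems of bi-infinite sequences defined by finitely many forbidden words. They are the basic examples of expansive homeomorphisms of the Cantor set (for an introduction, see~\cite{LM}). A reversible cellular automaton (CA) is a homeomorphism commuting with a full shift. Asking which SFTs are conjugate to reversible CAs is therefore a special case of asking which pairs of SFTs can commute.

For one-sided SFTs, commutation is known to impose strong arithmetic constraints. Two-sided SFTs are much more flexible: Nasu~\cite{Nasu95} found commuting mixing SFTs whose spectral radii generate different number fields (see Section~\ref{literature}). Points of small period can prevent two given SFTs from commuting, and Boyle~\cite[Section~13]{Boyle08} proposed that no obstruction survives the passage to high powers.

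\begin{conjecture}[Boyle]
If $S$ and $T$ are mixing SFTs, then $S^i$ and $T^j$ can commute for all large $i$ and $j$.
\end{conjecture}

Here and below, mixing SFTs are understood to have more than one point. We are not aware of any earlier obstruction that applies to all powers.

Our use of space-time quadrants resembles an idea of Castronuovo, Dennunzio and Margara~\cite{CDM}. To analyze an expansive group CA, they single out the \emph{angular configurations}. These are trivial on a half-line and remain so for a while in one direction of time, and expansivity forces them to advance in the other direction. There are four kinds, one for each corner of the space-time diagram. Without a group structure, the corresponding objects are pairs of space-time diagrams that agree on a quadrant. We measure the information revealed when each of the four quadrants advances. We then prove that the contributions of two opposite quadrants add up to a quantity that does not depend on the Markov measure used. Comparing the measures of maximal entropy of $S$ and $T$, and applying a Galois automorphism to a single quadrant, gives the obstruction.

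\paragraph{\textbf{Results Overview}}
Write $\lambda_S$ for the spectral radius of an SFT $S$. We prove the following.
\begin{enumerate}
\item[$-$] For commuting mixing SFTs, the sum of the information cocycles of two opposite quadrants has the same periodic data for all Markov measures (Theorem~\ref{invariance}).
\item[$-$] Let $S$ and $T$ be commuting mixing SFTs, where $\lambda_S$ is a unit of a real quadratic field $K$ having no unit of norm $-1$. Then $K\subseteq\QQ(\lambda_T)$, or some eigenvalue of $T$ is a positive unit of $K$ (Theorem~\ref{obstruction}).
\item[$-$] Large powers of any two mixing SFTs can commute once both are multiplied by a suitable full shift (Theorem~\ref{stable}). In particular, Theorem~\ref{obstruction} fails if $\lambda_S$ is not required to be a unit (Example~\ref{ex}).
\item[$-$] The Commuting Powers Conjecture is false, even when $T$ is a full shift (Theorem~\ref{main}).
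\end{enumerate}

Section~\ref{literature} lists the closest earlier results, and Section~\ref{prelim} fixes notation. Section~\ref{quadrants} constructs the four information cocycles, while Section~\ref{opposite} compares those of opposite quadrants. Section~\ref{powers} contains the results on commuting powers, and Section~\ref{conclu} discusses what remains open.

\section{Constructions and Obstructions for commuting shifts}\label{literature}

What is known about commuting shifts depends on whether the maps involved are invertible. We group the relevant results accordingly, and we add the sources of two techniques used in our proofs.\\

\noindent
{\bf One-sided shifts and positively expansive CAs.}\\
- A positively expansive CA on a two-sided full shift is conjugate to a one-sided full shift~\cite{Nasu95}.\\
- A positively expansive CA on the one-sided full $n$-shift has entropy $\log k$, for an integer $k$ with the same prime divisors as $n$~\cite{BM97}.\\
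- Commuting mixing one-sided SFTs have the same measure of maximal entropy~\cite{BFF}.\\
- An expansive automorphism of a one-sided full shift is an SFT that is shift equivalent to a full shift~\cite{BoM00,Nasu02}.\\

\noindent
{\bf Two-sided SFTs.}\\
- Commuting SFTs have the same periodic points, which gives obstructions coming from small periods~\cite{Boyle08}.\\
- Commuting nonnegative integer matrices give rise to commuting SFTs, through textile systems~\cite{Nasu95}.\\
- The spectral radii of commuting mixing SFTs need not generate the same field~\cite{Nasu95} (see also~\cite[Section~13]{Boyle08}).\\

\noindent
{\bf Invariant measures and cocycles.}\\
- For higher rank diagonal actions on homogeneous spaces, conditional measures have a product structure~\cite{EK,Lind06}. Lemma~\ref{product} is a symbolic counterpart, which we prove directly.\\
- Writing an observable as a martingale difference plus a coboundary goes back to Gordin~\cite{Gordin}. Lemma~\ref{decomp} is a decomposition of this kind, adapted to quadrants.

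\section{Preliminaries}\label{prelim}

We collect here the standard notions that we need. We put $\N=\{0,1,2,\dots\}$, and intervals of indices consist of integers.

\subsection{SFTs and their equilibrium states}

For a square nonnegative integer matrix $A$, let $\sigma_A$ be the two-sided edge shift of the graph with adjacency matrix $A$. Thus $\sigma_{[n]}$ is the full $n$-shift, and $\sigma_{nA}$ is conjugate to $\sigma_A\times\sigma_{[n]}$. A homeomorphism $S$ is a \emph{mixing SFT} if it is conjugate to $\sigma_A$ for a primitive matrix $A$ with spectral radius $\lambda_S>1$. The \emph{eigenvalues of $S$} are the nonzero eigenvalues of $A$. They depend only on $S$, because $\operatorname{tr}A^n$ is the number of fixed points of $S^n$.

A subshift is \emph{$\rho$-step} if it is defined by forbidden words of length $\rho+1$. A subshift conjugate to an SFT is $\rho$-step for some $\rho$, and continuous shift-commuting maps are given by local rules~\cite{LM}.

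We use the following classical fact (see~\cite{PT}). Let $Y$ be a mixing one-step subshift, and let $f$ be a real function of $(y_0,y_1)$. Let $\lambda$ and $r$ be the Perron eigenvalue and a positive right eigenvector of the matrix with entries $e^{f(a,b)}$ at allowed pairs and $0$ elsewhere. Then $f$ has a unique equilibrium state. It is the stationary Markov chain with transition probabilities
\begin{equation}\label{parry}
P(a,b)=\frac{e^{f(a,b)}\,r(b)}{\lambda\, r(a)} .
\end{equation}
Since $\lambda$ is a simple eigenvalue, $\lambda$, the normalized vector $r$ and the stationary vector depend smoothly on $f$. For $f=0$ we get the measure of maximal entropy, whose forward and backward transition probabilities lie in $\QQ(\lambda)$.

\subsection{Background on commuting pairs and cocycles}

Until the end of the proof of Theorem~\ref{obstruction}, $S$ and $T$ are commuting mixing SFTs on a space $X$. We put $e_1=(1,0)$, $e_2=(0,1)$ and $\sigma^{(m,n)}=S^mT^n$. A measure is \emph{invariant} if it is a probability measure preserved by both $S$ and $T$. Since $S$ permutes the finitely many fixed points of $T^n$, every $T$-periodic point is $S$-periodic.

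The hypotheses are unchanged if we exchange $S$ and $T$ or invert either of them. Every statement therefore has counterparts under the eight symmetries of the square, and we use these freely.

A \emph{cocycle} is a map $\varphi:\ZZ^2\times X\to\RR$ such that every function $\varphi(v)=\varphi(v,\cdot)$ is locally constant and
\[
\varphi(v+w,x)=\varphi(v,x)+\varphi(w,\sigma^vx).
\]
A map satisfying these conditions for $v,w$ in a quadrant extends uniquely to a cocycle. A \emph{coboundary} is a cocycle of the form $h\circ\sigma^v-h$ with $h$ locally constant. Two cocycles are \emph{cohomologous} if they differ by a coboundary.

\begin{remark}\label{coc}
Let $\varphi$ be a cocycle.\\
$(1)$ On the stabilizer of a point $x$, the map $\varphi(\cdot,x)$ is additive, and it vanishes if $\varphi$ is a coboundary.\\
$(2)$ For $u\in\ZZ^2$, the cocycle $\varphi(v,\sigma^ux)$ is cohomologous to $\varphi$, through $h=\varphi(u)$.\\
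$(3)$ If $\varphi(e_1)=c+h\circ S-h$, with $c$ constant and $h$ locally constant, then $\varphi$ is cohomologous to a homomorphism $\ZZ^2\to\RR$. Indeed, we may assume $h=0$. The cocycle identity then makes $\varphi(e_2)$ invariant under $S$, hence constant.
\end{remark}

\section{Markov measures on quadrants}\label{quadrants}

Fix a clopen partition of $X$ that is a topological generator both for $S$ and for $T$. Let $\hat x_v$ be the atom containing $\sigma^vx$. The rows of the diagrams $\hat x$ form a subshift conjugate to $S$, and their columns form a subshift conjugate to $T$. Choose $\rho\ge1$ such that both subshifts are $\rho$-step, and such that $T^{\pm1}$ act on rows, and $S^{\pm1}$ on columns, by local rules of radius $\rho$.

For $d\ge\rho^2$, the \emph{presentation of level $d$} assigns to $x$ the diagram whose symbol $x_v$ is the pattern of $\hat x$ on $v+[-d,d]^2$. We write $x_D$ for the restriction of this diagram to $D\subseteq\ZZ^2$. In every presentation, each row and each column determines $x$, and
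\begin{equation}\label{radius}
\begin{aligned}
&x_{[m-\rho,m+\rho]\times\{n\}}\ \text{ determines }\ x_{(m,n\pm1)},\\
&x_{\{m\}\times[n-\rho,n+\rho]}\ \text{ determines }\ x_{(m\pm1,n)}.
\end{aligned}
\end{equation}

We number the four quadrants cyclically:
\[
Q_1=(-\N)^2,\quad Q_2=(-\N)\times\N,\quad Q_3=\N^2,\quad Q_4=\N\times(-\N).
\]
The \emph{outward vectors} of $Q_k$ are the two unit vectors in $-Q_k$. The \emph{arms} $x^\leftarrow,x^\uparrow,x^\rightarrow,x^\downarrow$ are the restrictions of $x$ to the four half-axes, origin included. Thus $x_{Q_1}$ and $x_{Q_2}$ share the arm $x^\leftarrow$, while $x_{Q_4}$ and $x_{Q_1}$ share $x^\downarrow$.

Pairs of points that agree on a quadrant play the role of the angular configurations of~\cite{CDM}. The first lemma shows how to produce and recognize such pairs.

\begin{lemma}\label{glue}
Fix a presentation and a possibly infinite interval $J\ni0$.\\
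$(1)$ If $x$ and $y$ agree on $\{0\}\times J$, then some $z\in X$ agrees with $x$ on $(-\N)\times J$ and with $y$ on $\N\times J$. In particular, the rows form a one-step subshift.\\
$(2)$ The arm $x^\leftarrow$ and the word $x_{\{0\}\times J}$ determine $x_{(-\N)\times J}$. In particular, $x_{Q_k}$ and $x_e$ determine $x_{Q_k+e}$ for each outward vector $e$ of $Q_k$.\\
$(3)$ If $J$ is finite, then for every word $w$ we have
\[
\{x:\ x_{\{0\}\times J}=w\}=L_w\cap R_w,
\]
where $L_w$ and $R_w$ are clopen subsets of $\{x_0=w_0\}$ depending only on $x^\leftarrow$ and only on $x^\rightarrow$, respectively.
\end{lemma}
\begin{proof}
$(1)$ For $n\in J+[-d,d]$, the $n$-th rows of $\hat x$ and $\hat y$ agree on $[-d,d]$. Let $\xi_n$ be the sequence equal to the first on $(-\infty,d]$ and to the second on $[-d,\infty)$. Every window of length $2\rho+1$ lies in one of these two half-lines. Hence $\xi_n$ is a legal row, and the local rule of $T$ sends $\xi_n$ to $\xi_{n+1}$ whenever both are defined. Take for $z$ the point with row $\xi_0$.

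$(2)$ Suppose in addition that $x^\leftarrow=y^\leftarrow$. Then $z$ and $y$ have the same row $0$, so $z=y$. The last assertion is the case $J=(-\infty,1]$, up to symmetry.

$(3)$ Let $L_w$ be the set of points sharing their left arm with some point of the event, and define $R_w$ in the same way with right arms. The equality follows from $(1)$, because a point is determined by its row. By~\eqref{radius}, the event depends only on a finite window of that row. Since the rows form a one-step subshift, $L_w$ and $R_w$ depend only on the left and right halves of this window.
\end{proof}

In the next lemma, we prove that two adjacent quadrants are independent once their common arm is known.

\begin{lemma}\label{product}
For every invariant measure $\mu$ and in every presentation, $x_{Q_1}$ and $x_{Q_2}$ are conditionally independent given $x^\leftarrow$.
\end{lemma}
\begin{proof}
In this proof, a subset of $\ZZ^2$ stands for the restriction of $\hat x$ to it. Put $c=\rho^2$ and, for $n\ge2c$,
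\[
\Sigma_n=(-\N)\times[0,n],\qquad U_n=[1,\rho]\times[n-c,n],\qquad V=[1,\rho]\times[0,c].
\]
The last column of $\Sigma_n$ determines $[1,\rho]\times[c,n-c]$. Hence $\Sigma_n\cup U_n\cup V$ carries the same information as $(-\infty,\rho]\times[0,n]$. The segment $\{0\}\times[0,n]$ is a generator for $S$, so
\begin{equation}\label{entropy}
\rho\, h_\mu(S)=H(U_n\mid\Sigma_n)+H(V\mid\Sigma_n\cup U_n).
\end{equation}
By $T$-invariance, the first term on the right equals
\[
H\bigl([1,\rho]\times[-c,0]\ \big|\ (-\N)\times[-n,0]\bigr),
\]
which is non-increasing in $n$. The second term is non-increasing too, since $\Sigma_{n+1}\cup U_{n+1}$ determines $\Sigma_n\cup U_n$. By~\eqref{entropy}, both terms are constant. In particular, the first equals its limit, which means that
\[
H(U_n\mid\Sigma_n)=H(U_n\mid\Sigma_n\cup Q_1).
\]
Thus $U_n$ and $Q_1$ are conditionally independent given $\Sigma_n$.

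Now $\Sigma_n\cup U_n$ determines $\Sigma_{n+1}$. Therefore $\mu(E\mid\Sigma_{n+1})=\mu(E\mid\Sigma_n)$ for every event $E$ depending on $Q_1$ and every $n\ge2c$. By martingale convergence, $\mu(E\mid Q_2)=\mu(E\mid\Sigma_n)$. Taking $n=2d$ and translating by $(d,-d)$ gives the statement at level $d$.
\end{proof}

\begin{definition}
A \emph{Markov measure} is an invariant measure of full support under which, in some presentation, the row $(x_{(m,0)})_{m\in\ZZ}$ is a one-step Markov chain.
\end{definition}

Such a measure is the equilibrium state, for $S$, of the logarithm of its transition probabilities. By~\eqref{parry}, the row is then a one-step Markov chain at all higher levels as well. We only use presentations in which this property holds.

Every cocycle $\varphi$ yields a Markov measure $\mu_\varphi$, namely the equilibrium state of $-\varphi(e_1)$ for $S$. It is $T$-invariant by uniqueness, because
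\[
\varphi(e_1)\circ T-\varphi(e_1)=\varphi(e_2)\circ S-\varphi(e_2).
\]

Below, $\mu(\,\cdot\mid a)$ denotes conditioning on $x_0=a$. We write $\mu(x_D\mid x_{D'})$ for the conditional probability of the pattern of $x$ on $D$ given its pattern on $D'$. The sets $L_{ab}$ and $R_{ab}$ are those of Lemma~\ref{glue} for the event $\{x_0=a,\ x_{e_2}=b\}$.

\begin{lemma}\label{markov}
Let $\mu$ be a Markov measure. For each outward vector $e$ of $Q_k$, the probability $\mu(x_e\mid x_{Q_k})$ is almost everywhere equal to a positive function $p_k(e,x)$ of $(x_0,x_e)$. If $x_0=a$ and $x_{e_2}=b$, then
\begin{equation}\label{pformula}
p_1(e_2,x)=\mu(R_{ab}\mid a),\qquad p_4(e_2,x)=\mu(L_{ab}\mid a).
\end{equation}
The column is a one-step Markov chain with transition probabilities $p_1(e_2,x)\,p_4(e_2,x)$. Finally, each $p_k(e,x)$ is given by an integer polynomial, not depending on $\mu$, in the forward and backward transition probabilities of the row.
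\end{lemma}
\begin{proof}
By Lemma~\ref{product} and the Markov property of the row,
\begin{equation}\label{cond}
\mu(L_{ab}\cap R_{ab}\mid x_{Q_1})=\mu(L_{ab}\cap R_{ab}\mid x^\leftarrow)=\mathbf 1_{L_{ab}}(x)\,\mu(R_{ab}\mid a).
\end{equation}
Together with its reflections, this proves~\eqref{pformula} and the first assertion for vertical $e$.

By Lemma~\ref{product} applied to $Q_4$ and $Q_1$, the left side of~\eqref{cond} also equals $\mathbf 1_{L_{ab}}(x)\,\mu(R_{ab}\mid x^\downarrow)$. Hence $\mu(R_{ab}\mid x^\downarrow)=\mu(R_{ab}\mid a)$ almost everywhere on $L_{ab}\cap R_{ab}$. The same holds with $L$ and $R$ exchanged. Using Lemma~\ref{product} once more, on this event we get
\[
\mu(L_{ab}\cap R_{ab}\mid x^\downarrow)=\mu(L_{ab}\mid a)\,\mu(R_{ab}\mid a)=\mu(x_{e_2}=b\mid a).
\]
So, almost everywhere on $\{x_0=a\}$, the number $\mu(x_{e_2}=b\mid x^\downarrow)$ is either $0$ or $\mu(x_{e_2}=b\mid a)$. Both families sum to $1$ over $b$, so they coincide. This proves the assertion on the column.

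We may now exchange the two axes, which settles the case of horizontal $e$. The quantities in~\eqref{pformula} and their reflections are finite sums of products of row transition probabilities. The forward and backward column transition probabilities are products of these quantities, and the horizontal $p_k$ are in turn polynomials in the column transition probabilities.
\end{proof}

In particular, the notion of Markov measure is symmetric in $S$ and $T$. The measures of maximal entropy of $S$ and of $T$ are both Markov measures, in every presentation.

\begin{definition}
Given a Markov measure $\mu$ and a presentation, the \emph{information cocycle} $I_k=I_k^\mu$ of $Q_k$ is determined by
\[
I_k(v,x)=-\log\mu(x_{Q_k+v}\mid x_{Q_k})\qquad(v\in-Q_k).
\]
\end{definition}

By Lemma~\ref{glue}(2) and the chain rule, the right side is almost everywhere the sum of the terms $-\log p_k$ along any monotone lattice path from $0$ to $v$. These sums are locally constant and $\mu$ has full support, so they agree everywhere. We take them as the definition of $I_k(v,x)$ and extend $I_k$ to a cocycle on $\ZZ^2$.

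Let $P$ and $\pi$ be the transition matrix and the stationary vector of the row. The horizontal versions of Lemma~\ref{markov} give
\begin{align}
(I_1+I_2)(e_1,x)&=-\log P(x_0,x_{e_1}),\label{forward}\\
(I_3+I_4)(e_1,x)&=\log P(x_0,x_{e_1})+\log\pi(x_0)-\log\pi(x_{e_1}).\label{backward}
\end{align}
For the second identity, note that $I_k(e_1,x)=-I_k(-e_1,Sx)$.

\section{Cocycles on opposite quadrants}\label{opposite}

We are going to study how the information cocycles change with the measure. For a Markov measure $\mu$, let $\EE$ denote expectation with respect to $\mu$. Let $\HH$ be the real vector space of cocycles $\varphi$ with $\EE\,\varphi(v)=0$ for all $v$, modulo coboundaries.

\begin{definition}
A cocycle $M$ has \emph{type $k$} for $\mu$, in a given presentation, if for both outward vectors $e$ of $Q_k$ the function $M(e)$ depends only on $(x_0,x_e)$ and satisfies $\EE[M(e)\mid x_{Q_k}]=0$. We denote by $\HH_k\subseteq\HH$ the set of classes of cocycles that have type $k$ in some presentation.
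\end{definition}

Let $u$ be the sum of the outward vectors of $Q_k$. If $M$ has type $k$ at level $d$, then the cohomologous cocycle $M(v,\sigma^ux)$ has type $k$ at level $d+1$. Hence any finitely many classes can be represented in one presentation, and $\HH_k$ is a subspace.

Cocycles of type $k$ arise as derivatives of information cocycles.

\begin{lemma}\label{derivative}
Let $\varphi_t=\varphi+t\psi$, where $\varphi$ and $\psi$ are cocycles, and put $\mu_t=\mu_{\varphi_t}$. Use a presentation in which $\varphi(e_1)$ and $\psi(e_1)$ depend only on $(x_0,x_{e_1})$. Then, for every $t\in\RR$, the derivative $M_k=\frac{d}{dt}I_k^{\mu_t}$ exists and is a cocycle of type $k$ for $\mu_t$.
\end{lemma}
\begin{proof}
By~\eqref{parry} and Lemma~\ref{markov}, the functions $p_k(e,x)$ are positive, smooth in $t$, and depend only on $(x_0,x_e)$. The cocycle identity passes to the derivative. By symmetry, it suffices to check the conditional expectation for $k=1$ and $e=e_2$. On $\{x_0=a\}$, Equation~\eqref{cond} gives
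\[
\EE_{\mu_t}[M_1(e_2)\mid x_{Q_1}]=-\frac{d}{dt}\sum_b\mathbf 1_{L_{ab}}(x)\,\mu_t(R_{ab}\mid a).
\]
For fixed $x$, the sets $R_{ab}$ with $x\in L_{ab}$ partition $\{x_0=a\}$. So the sum is identically $1$.
\end{proof}

For $\varphi,\psi\in\HH$, consider the asymptotic covariances
\[
\langle\varphi,\psi\rangle_S=\lim_{n\to\infty}\frac{\EE[\varphi(ne_1)\psi(ne_1)]}{n},\quad
\langle\varphi,\psi\rangle_T=\lim_{n\to\infty}\frac{\EE[\varphi(ne_2)\psi(ne_2)]}{n}.
\]
They do not change when $S$ or $T$ is inverted. The following lemma shows that each pair of adjacent quadrants splits $\HH$ orthogonally for one of them.

\begin{lemma}\label{decomp}
These limits exist and define inner products on $\HH$ with equivalent norms. Moreover,
\begin{align*}
\HH&=\HH_1\oplus\HH_2=\HH_3\oplus\HH_4&&\text{orthogonally for }\langle\cdot,\cdot\rangle_S,\\
\HH&=\HH_4\oplus\HH_1=\HH_2\oplus\HH_3&&\text{orthogonally for }\langle\cdot,\cdot\rangle_T.
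\end{align*}
\end{lemma}
\begin{proof}
We first prove that $\HH=\HH_1+\HH_2$. Let $\psi$ be a cocycle of mean zero, and choose a presentation in which $\psi(e_1)$ depends only on $x_0$. Apply Lemma~\ref{derivative} to $\varphi_t=I_1^\mu+I_2^\mu+t\psi$. By~\eqref{forward}, the measure at $t=0$ is $\mu$. By~\eqref{parry} and~\eqref{forward},
\[
(I_1^{\mu_t}+I_2^{\mu_t})(e_1,x)=\varphi_t(e_1,x)+\log\lambda_t+\log r_t(x_0)-\log r_t(x_{e_1}).
\]
Differentiate at $t=0$. By Remark~\ref{coc}(3), $M_1+M_2-\psi$ is cohomologous to a homomorphism. This homomorphism is zero, because all three cocycles have mean zero.

Next we compare the two directions. Let $M$ have type $1$. If $v$ and $w-v$ belong to $\N^2$, then $\EE[M(w)\mid x_{Q_1+v}]=M(v)$. By~\eqref{radius}, $x_{Q_1+\rho e_2}$ determines $x_{Q_1+e_1}$. Conditioning $M(e_1+\rho e_2)$ on the former and then on the latter yields
\begin{equation}\label{tower}
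M(e_1)=\EE[M(\rho e_2)\mid x_{Q_1},x_{e_1}].
\end{equation}
Since martingale differences are orthogonal, it follows that
\begin{equation}\label{compare}
\EE[M(e_1)^2]\le\EE[M(\rho e_2)^2]=\rho\,\EE[M(e_2)^2].
\end{equation}

We now prove orthogonality. Let $M$ have type $1$ and $\widetilde M$ have type $2$ in the same presentation. Put $F=M(\rho e_2)$, a function of $x^\uparrow$, and $\widetilde F=\widetilde M(-\rho e_2)$, a function of $x^\downarrow$. Given $x^\leftarrow$, the patterns $x_{Q_1}$ and $x_{Q_2}$ are independent. By Lemma~\ref{glue}(3) with the axes exchanged, prescribing $x_{e_1}$ imposes one condition on $x^\downarrow$ and a separate one on $x^\uparrow$. Hence the two patterns remain independent given the $\sigma$-algebra $\mathcal G$ generated by $x^\leftarrow$ and $x_{e_1}$. By~\eqref{tower} and its reflection, $M(e_1)=\EE[F\mid\mathcal G]$ and $\widetilde M(e_1)=\EE[\widetilde F\mid\mathcal G]$. Therefore
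\[
\EE[M(e_1)\widetilde M(e_1)]=\EE[F\widetilde F]=\EE\bigl[\widetilde F\,\EE[F\mid x_{Q_1}]\bigr]=0 .
\]

Finally, let $\varphi$ be cohomologous to $M+\widetilde M$. Up to a bounded term, $\varphi(ne_1)$ is a sum of $n$ stationary martingale differences for the row. So the limit defining $\|\varphi\|_S^2$ exists, and
\[
\|\varphi\|_S^2=\EE[M(e_1)^2]+\EE[\widetilde M(e_1)^2].
\]
Polarization gives the existence of $\langle\cdot,\cdot\rangle_S$ and the orthogonality of $\HH_1$ and $\HH_2$. If $\|\varphi\|_S=0$, then $M=\widetilde M=0$, by the symmetric forms of~\eqref{compare} and full support.

The other three decompositions, and the fact that $\langle\cdot,\cdot\rangle_T$ is an inner product, follow by symmetry. The symmetric forms of~\eqref{compare} say that $\|\cdot\|_T^2\le\rho\|\cdot\|_S^2$ on each $\HH_k$. Hence $\|\varphi\|_T^2\le2\rho\|\varphi\|_S^2$ on $\HH$, and likewise with $S$ and $T$ exchanged.
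\end{proof}

Going once around the four quadrants, we obtain a relation between opposite ones.

\begin{lemma}\label{orth}
The subspaces $\HH_1+\HH_3$ and $\HH_2+\HH_4$ intersect trivially.
\end{lemma}
\begin{proof}
Complete $\HH$ with respect to either norm, and let $N_k$ be the closure of $\HH_k$. The four decompositions of Lemma~\ref{decomp} extend to the completion. Define the operator $W$ by $\langle\varphi,\psi\rangle_T=\langle W\varphi,\psi\rangle_S$. It is self-adjoint for $\langle\cdot,\cdot\rangle_S$, and its spectrum is a compact set of positive numbers.

Since $N_1$ is $T$-orthogonal to $N_4$, the space $WN_1$ is $S$-orthogonal to $N_4$. Thus $WN_1\subseteq N_3$. Since $N_3$ is $T$-orthogonal to $N_2$, we get $WN_3\subseteq N_1$ in the same way. So $W^2$ preserves $N_1$ and $N_3$. By positivity of the spectrum, $W^{-1}=(W^2)^{-1/2}$ is a norm limit of polynomials in $W^2$, and it preserves $N_1$ and $N_3$ too. Hence
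\[
N_1\subseteq W^{-1}N_3\subseteq N_3\qquad\text{and}\qquad N_3\subseteq W^{-1}N_1\subseteq N_1 .
\]
Therefore $N_1=N_3$, and the $S$-orthogonal complement of this space is $N_2=N_4$.
\end{proof}

We can now prove the invariance result on which the obstruction rests.

\begin{theorem}\label{invariance}
Let $\mu$ and $\nu$ be Markov measures, considered in a common presentation. If $\sigma^vx=x$, then
\[
(I_1^\mu+I_3^\mu)(v,x)=(I_1^\nu+I_3^\nu)(v,x).
\]
\end{theorem}
\begin{proof}
Put $\varphi_t=(1-t)(I_1^\mu+I_2^\mu)+t(I_1^\nu+I_2^\nu)$. By~\eqref{forward}, the path $\mu_t=\mu_{\varphi_t}$ joins $\mu$ to $\nu$. Fix $t$, and let $M_1,\dots,M_4$ be the derivatives given by Lemma~\ref{derivative}.

Add~\eqref{forward} and~\eqref{backward} and differentiate. By Remark~\ref{coc}(3), $M_1+M_2+M_3+M_4$ is cohomologous to a homomorphism, which is zero because each $M_k$ has mean zero for $\mu_t$. Thus $M_1+M_3=-(M_2+M_4)$ in the space $\HH$ of $\mu_t$. By Lemma~\ref{orth}, $M_1+M_3$ is a coboundary, and so it vanishes at $(v,x)$. The function $t\mapsto(I_1^{\mu_t}+I_3^{\mu_t})(v,x)$ therefore has zero derivative everywhere.
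\end{proof}

\section{Commuting powers}\label{powers}

We now turn to arithmetic. A \emph{unit} of a number field is an invertible element of its ring of integers. The next lemma shows that if $\lambda_S$ is a unit, then so is the contribution of each quadrant along a periodic orbit.

\begin{lemma}\label{units}
Suppose that $\lambda=\lambda_S$ is a unit of $K=\QQ(\lambda)$, and let $\mu$ be the measure of maximal entropy of $S$. If $n\geq1$ and $T^nx=x$, then $\exp I_k^\mu(ne_2,x)$ is a unit of $K$ for every $k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{markov}, all values of $\exp I_k$ lie in $K$. By reflection, it suffices to treat $k=1$. Let $r$ be as in~\eqref{parry} for the row, with $f=0$, and put
\[
\Lambda=\sum_{a,b}\ZZ[\lambda^{-1}]\,\frac{r(b)}{r(a)} .
\]
Since $\lambda^{-1}$ is an algebraic integer, $\Lambda$ is a finitely generated abelian group. By~\eqref{parry}, it contains $\mu(C\mid a)$ for every clopen set $C$ depending only on $x^\rightarrow$.

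Call $v\in\ZZ^2$ \emph{advancing} if $y_{Q_1+v}$ determines $y_{Q_1}$ for $y\in X$. Sums of advancing vectors are advancing. The vectors $e_1$ and $e_2$ are advancing, and so is $\rho e_1-e_2$, by~\eqref{radius}. We claim that
\begin{equation}\label{lattice}
\exp(-I_1(v,y))\in\Lambda\qquad\text{for all advancing $v$ and all $y\in X$.}
\end{equation}
Choose $u\in\N^2$ with $u-v\in\N^2$. The chain rule for $Q_1$, $Q_1+v$ and $Q_1+u$, together with the cocycle identity, shows that $\exp(-I_1(v,y))=\mu(y_{Q_1+v}\mid y_{Q_1})$ almost everywhere. For large $N$, the pattern $y_{Q_1+v}$ is determined by $y_{Q_1}$ and the word $w=y_{\{0\}\times[0,N]}$, by Lemma~\ref{glue}(2) and~\eqref{radius}. Exactly as in~\eqref{cond}, the conditional probability of such a word given $y_{Q_1}$ is $\mathbf 1_{L_w}(y)\,\mu(R_w\mid w_0)$, which lies in $\Lambda$. Thus $\mu(y_{Q_1+v}\mid y_{Q_1})$ is a finite sum of elements of $\Lambda$. This proves~\eqref{lattice} almost everywhere, and then everywhere by local constancy and full support.

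Choose a positive multiple $m$ of $n$ with $S^mx=x$, and put
\[
\chi(v)=\exp(-I_1(mv,x)).
\]
Then $\chi(v+v')=\chi(v)\chi(v')$. If $v$ is advancing, all nonnegative powers of $\chi(v)$ lie in $\Lambda$, so $\chi(v)$ is an algebraic integer. By reflection, $\exp(-I_2(me_1,x))$ is an algebraic integer as well. By~\eqref{parry} and~\eqref{forward}, its product with $\chi(e_1)$ is $\lambda^{-m}$. Hence $\chi(e_1)$ is a unit. The factorization
\[
\chi(e_1)^\rho=\chi(e_2)\,\chi(\rho e_1-e_2)
\]
then shows that $\chi(e_2)$ is a unit. Since $\chi(e_2)$ is the $(m/n)$-th power of $\exp(-I_1(ne_2,x))\in K$, the lemma follows.
\end{proof}

\begin{theorem}\label{obstruction}
Let $S$ and $T$ be commuting mixing SFTs. Suppose that $\lambda_S$ is a unit of a real quadratic field $K$ in which every unit has norm $1$. Then $K\subseteq\QQ(\lambda_T)$, or some eigenvalue of $T$ is a positive unit of $K$.
\end{theorem}
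\begin{proof}
Since $\lambda_S>1$ is a unit, $K=\QQ(\lambda_S)$. Assume $K\not\subseteq\QQ(\lambda_T)$, so that $K\cap\QQ(\lambda_T)=\QQ$. Fix a presentation. Let $\mu$ and $\nu$ be the measures of maximal entropy of $S$ and $T$, and write $I_k=I_k^\mu$.

Let $T^nx=x$. By Lemma~\ref{units}, the number $\exp\bigl((I_1+I_3)(ne_2,x)\bigr)$ is a positive unit of $K$. By Theorem~\ref{invariance}, it can also be computed from $\nu$. It then lies in $\QQ(\lambda_T)$, by Lemma~\ref{markov} with the axes exchanged. A positive rational unit equals $1$, so
\[
I_3(ne_2,x)=-I_1(ne_2,x).
\]
By~\eqref{parry}, \eqref{backward} and Remark~\ref{coc}(3), the cocycle $I_3+I_4$ is cohomologous to a homomorphism $\theta$. Putting $\kappa=e^{\theta(e_2)}$, we obtain
\begin{equation}\label{kappa}
\exp\bigl(I_4(ne_2,x)-I_1(ne_2,x)\bigr)=\kappa^n\qquad\text{whenever }T^nx=x.
\end{equation}
As $T$ is mixing, $T^n$ has fixed points for all large $n$. For such $n$, both $\kappa^n$ and $\kappa^{n+1}$ are units of $K$. Hence $\kappa$ is a positive unit of $K$.

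Let $\alpha\mapsto\alpha'$ be the nontrivial automorphism of $K$, and let $B$ be the adjacency matrix of the one-step subshift of columns. Define a matrix $G$ by
\[
G(a,b)=\mu(R_{ab}\mid a)\cdot\mu(L_{ab}\mid a)'
\]
if $B(a,b)=1$, and $G(a,b)=0$ otherwise. By Lemma~\ref{markov}, this is the transition matrix of the column under $\mu$, with one of its two factors conjugated.

We first show that $1$ is an eigenvalue of $G$. Fix $a$. Let $C$ range over the cylinders on $[-\rho,0]\times\{0\}$ with $x_0=a$, and let $D$ range over those on $[0,\rho]\times\{0\}$ with $x_0=a$. Each $L_{ab}$ is a union of cylinders $C$, and each $R_{ab}$ is a union of cylinders $D$. For each pair $(C,D)$, there is exactly one $b$ with $C\subseteq L_{ab}$ and $D\subseteq R_{ab}$. Therefore
\[
\sum_bG(a,b)=\Bigl(\sum_D\mu(D\mid a)\Bigr)\Bigl(\sum_C\mu(C\mid a)\Bigr)'=1 .
\]

We now compute the traces of the powers of $G$. Closed paths of length $n$ in the graph of $B$ correspond to the points $x$ with $T^nx=x$. By~\eqref{pformula}, the product of the entries of $G$ along such a path is
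\[
e^{-I_1(ne_2,x)}\cdot\bigl(e^{-I_4(ne_2,x)}\bigr)' .
\]
By Lemma~\ref{units}, $e^{-I_4(ne_2,x)}$ is a unit of $K$. It has norm $1$, so its conjugate is its inverse. By~\eqref{kappa}, the product equals $\kappa^n$. Hence $\operatorname{tr}G^n=\operatorname{tr}\bigl((\kappa B)^n\bigr)$ for all $n\ge1$, and $G$ and $\kappa B$ have the same nonzero eigenvalues. We conclude that $\kappa^{-1}$ is an eigenvalue of $T$.
\end{proof}

The next theorem shows that every obstruction disappears after multiplication by a full shift.

\begin{theorem}\label{stable}
Let $S$ and $T$ be any mixing SFTs. For all large $i$ and $j$, there is $n$ such that $S^i\times\sigma_{[n]}$ and $T^j\times\sigma_{[n]}$ can commute.
\end{theorem}
\begin{proof}
The entries of the powers of a primitive matrix with spectral radius larger than $1$ tend to infinity. Splitting a row into several positive rows is a state splitting~\cite[Section~2.4]{LM}, which enlarges a positive matrix and keeps it positive. So, for all large $i$ and $j$, the maps $S^i$ and $T^j$ are conjugate to $\sigma_A$ and $\sigma_B$ for positive matrices $A$ and $B$ of the same size.

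For each pair of corresponding entries $a$ of $A$ and $b$ of $B$, choose $k\in\ZZ$ with $4^k\le a/b\le4^{k+1}$, and put
\[
p=\frac{c\,(4^{k+1}b-a)}{3\cdot2^{k}},\qquad q=\frac{c\,(a-4^kb)}{3\cdot2^{k-1}} .
\]
Here $c$ is one positive integer making all these nonnegative numbers integers. Then
\[
p\,2^k+q\,2^{k+1}=ca,\qquad p\,2^{-k}+q\,2^{-k-1}=cb.
\]
Build a graph having, between the two vertices that index the entry, $p$ edges with label $k$ and $q$ edges with label $k+1$. Let $Z$ be its edge shift and $\ell$ its labelling, and choose an integer $N>\max|\ell|$. With $\sigma$ denoting the shift on either factor, define on $Z\times\{0,1\}^\ZZ$
\[
\widetilde S(z,y)=(\sigma z,\sigma^{\ell(z_0)+N}y),\qquad
\widetilde T(z,y)=(\sigma z,\sigma^{\ell(z_0)-N}y).
\]
Both maps commute with $\mathrm{id}\times\sigma$ and they differ by a power of it, so they commute.

Cut $y$ at the origin, and then into consecutive words of lengths $N+\ell(z_m)$, $m\in\ZZ$. Attach the $m$-th word to the edge $z_m$. This conjugates $\widetilde S$ to the edge shift in which each edge $\varepsilon$ is replaced by $2^{N+\ell(\varepsilon)}$ parallel edges. Its matrix is $2^NcA$. Reading $y$ backwards, with lengths $N-\ell(z_m)$, conjugates $\widetilde T$ to the edge shift with matrix $2^NcB$. Take $n=2^Nc$.
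\end{proof}

\begin{example}\label{ex}
Let
\[
A=\begin{bmatrix}2&3\\1&2\end{bmatrix},\qquad B=\begin{bmatrix}1&1\\1&1\end{bmatrix}.
\]
In the preceding proof we can take $k=0$ for all entries, $c=3$ and $N=2$. Hence $\sigma_{12A}$ can commute with $\sigma_{12B}$, which is conjugate to the full $24$-shift. So there is an expansive reversible CA on $24$ symbols that is conjugate to $\sigma_{12A}$. Its entropy is $\log\bigl(12(2+\sqrt3)\bigr)$.
\end{example}

The main result of the paper shows that the full shift factor in this example cannot be removed, whatever powers and alphabets are allowed.

\begin{theorem}\label{main}
Let $A=\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$ and $n\ge2$. There are no $i,j\ge1$ for which $\sigma_A^{\,i}$ and $\sigma_{[n]}^{\,j}$ can commute. In particular, the Commuting Powers Conjecture is false, and no positive power of $\sigma_A$ is conjugate to a reversible CA on a full shift.
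\end{theorem}
\begin{proof}
Suppose that $S$ and $T$ commute and are conjugate to $\sigma_A^{\,i}$ and $\sigma_{[n]}^{\,j}$, respectively. Then $\lambda_S=(2+\sqrt3)^i$ is a unit of $K=\QQ(\sqrt3)$. The ring of integers of $K$ is $\ZZ[\sqrt3]$, and $a^2-3b^2=-1$ has no solution modulo $3$. So every unit of $K$ has norm $1$. On the other hand, $\QQ(\lambda_T)=\QQ$, and the only eigenvalue of $T$ is $n^j$, which is not a unit. This contradicts Theorem~\ref{obstruction}.
\end{proof}

\begin{remark}
The same proof applies to every mixing SFT whose spectral radius is a unit of $\QQ(\sqrt D)$, where $D>1$ is squarefree and has a prime divisor congruent to $3$ modulo $4$. The full shift can also be replaced by the golden mean shift, since the eigenvalues of its positive powers are irrational elements of $\QQ(\sqrt5)$. Thus the conjecture fails even for pairs of matrices in $\mathrm{GL}_2(\ZZ)$.
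\end{remark}

\section{Conclusions and further work}\label{conclu}

Nasu's example showed that commuting two-sided SFTs need not share a number field. We have shown that they are nevertheless subject to an arithmetic constraint that persists under all powers, so the Commuting Powers Conjecture fails. The constraint comes from the four quadrants of the space-time diagram, and it disappears once both systems are multiplied by a suitable full shift.

It remains open to characterize the pairs of mixing SFTs whose large powers can commute. Theorem~\ref{invariance} holds for every commuting pair, but the proof of Theorem~\ref{obstruction} needs a field automorphism that inverts all positive units. Our argument therefore does not decide whether a power of the full $2$-shift can commute with a power of the full $3$-shift, or with a power of the golden mean shift.

\begin{thebibliography}{99}

\bibitem{LM}
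D.~Lind, B.~Marcus, An Introduction to Symbolic Dynamics and Coding, Cambridge University Press, 1995.

\bibitem{Nasu95}
M.~Nasu, Textile systems for endomorphisms and automorphisms of the shift, Memoirs of the American Mathematical Society 114~(546) (1995).

\bibitem{Boyle08}
M.~Boyle, Open problems in symbolic dynamics, in: Geometric and Probabilistic Structures in Dynamics, Vol. 469 of Contemporary Mathematics, American Mathematical Society, 2008, pp. 69--118.

\bibitem{CDM}
N.~Castronuovo, A.~Dennunzio, L.~Margara, Decidability and characterization of expansivity for group cellular automata, arXiv:2510.14568 (2025).

\bibitem{BM97}
F.~Blanchard, A.~Maass, Dynamical properties of expansive one-sided cellular automata, Israel Journal of Mathematics 99 (1997) 149--174.

\bibitem{BFF}
M.~Boyle, D.~Fiebig, U.-R. Fiebig, A dimension group for local homeomorphisms and endomorphisms of onesided shifts of finite type, Journal f\"ur die reine und angewandte Mathematik 487 (1997) 27--59.

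\bibitem{BoM00}
M.~Boyle, A.~Maass, Expansive invertible onesided cellular automata, Journal of the Mathematical Society of Japan 52 (2000) 725--740.

\bibitem{Nasu02}
M.~Nasu, The dynamics of expansive invertible onesided cellular automata, Transactions of the American Mathematical Society 354 (2002) 4067--4084.

\bibitem{EK}
M.~Einsiedler, A.~Katok, Invariant measures on $G/\Gamma$ for split simple Lie groups $G$, Communications on Pure and Applied Mathematics 56 (2003) 1184--1221.

\bibitem{Lind06}
E.~Lindenstrauss, Invariant measures and arithmetic quantum unique ergodicity, Annals of Mathematics 163 (2006) 165--219.

\bibitem{Gordin}
M.~I. Gordin, The central limit theorem for stationary processes, Doklady Akademii Nauk SSSR 188 (1969) 739--741.

\bibitem{PT}
W.~Parry, S.~Tuncel, Classification Problems in Ergodic Theory, Vol.~67 of London Mathematical Society Lecture Note Series, Cambridge University Press, 1982.

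\end{thebibliography}

\end{document}
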